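\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmq}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Stein kernels in several variables and optimal rates\\ in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Stein kernels for sums of independent random vectors that depend on several summands at once. We use them to find the rate of convergence in the multidimensional CLT for a measure that satisfies a Poincar\'e inequality and shares its first $k+1$ moments with the standard Gaussian. For every $k$ and every finite $p$, the distance $W_p$ is at most of order $\sqrt d\,n^{-k/2}$. The relative entropy and Fisher information contract by a factor $(16kC_P/n)^k$, in any dimension, and this factor is optimal up to the value of the constant $16$.
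\end{abstract}

\section{Introduction}

Stein's method \cite{Ste72} compares a probability measure $\nu$ on $\R^d$ with the standard Gaussian measure $\gamma$ through the error
\[
L_\nu^\theta(f):=\int\big((\theta\cdot x)f-\theta\cdot\nabla f\big)\,d\nu,\qquad \theta\in\R^d,
\]
that $\nu$ makes in the Gaussian integration by parts formula. All our measures have finite moments of every order. Test functions are taken in the class $\cC$ of $C^1$ functions that grow at most polynomially, together with their gradient.

A \emph{Stein kernel} for $\nu$ is a matrix-valued map $\tau$, not necessarily symmetric, such that $\int xf\,d\nu=\int\tau\nabla f\,d\nu$ for all $f\in\cC$. The \emph{Stein discrepancy} is given by $S(\nu)^2:=\inf_\tau\int\|\tau-\Id\|_{\HS}^2\,d\nu$. Equivalently, by the Riesz representation theorem,
\begin{equation}\label{eq_dual}
S(\nu)^2=\sum_{a=1}^d\sup\Big\{L_\nu^{e_a}(f)^2;\ f\in\cC,\ \int|\nabla f|^2d\nu\le1\Big\}.
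\end{equation}
If $h=d\nu/d\gamma$, the relative entropy and Fisher information are $H(\nu)=\int\log h\,d\nu$ and $I(\nu)=\int|\nabla\log h|^2d\nu$, with the value $+\infty$ when they are not defined. We write $W_p$ for the $L^p$ Wasserstein distance.

Let $(X_i)$ be iid with law $\mu$. We set $T_n=X_1+\dots+X_n$ and $U_n=T_n/\sqrt n$, and call $\mu_n$ the law of $U_n$. We work under the following assumption.

\begin{defn}
Let $k\ge1$. The measure $\mu$ satisfies $(A_k)$ if $\mu$ and $\gamma$ give the same integral to all polynomials of degree at most $k+1$, and if the Poincar\'e inequality
\[
\Var_\mu(f)\le C_P\int|\nabla f|^2d\mu
\]
holds for all $f\in C^1\cap L^2(\mu)$.
\end{defn}

Such a measure is centered and isotropic, has exponential tails \cite{BGL14}, and has $C_P\ge1$.

Under $(A_1)$, Courtade, Fathi and Pananjady \cite{CFP19} proved that $W_2(\mu_n,\gamma)^2\le(C_P-1)d/n$. Fathi \cite{Fat21} then introduced higher-order Stein kernels, and obtained $W_2(\mu_n,\gamma)=O(\sqrt d\,\log n/n)$ under $(A_2)$. One-dimensional asymptotics suggest the rate $n^{-k/2}$ under $(A_k)$. The method of \cite{Fat21} reaches this rate in the Zolotarev distance of order $k$, but for $W_2$ and for the entropy it does not go beyond $1/n$. We obtain the expected rates for all $k$.

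\begin{thm}\label{thm_main}
Assume $(A_k)$. For all $n,d\ge1$,
\begin{gather}
W_2(\mu_n,\gamma)^2\le S(\mu_n)^2\le\Big(\frac{8kC_P}{n}\Big)^kd,\label{eq_main1}\\
H(\mu_n)\le\Big(\frac{16kC_P}{n}\Big)^kH(\mu),\qquad I(\mu_n)\le\Big(\frac{16kC_P}{n}\Big)^kI(\mu).\label{eq_main2}
\end{gather}
Moreover, there is a universal constant $c$ such that for all $2\le p<\infty$,
\begin{equation}\label{eq_main3}
W_p(\mu_n,\gamma)\le\sqrt{pd}\,\Big(\frac{c\,k\,p\,C_P}{n}\Big)^{k/2}.
\end{equation}
\end{thm}

None of the exponents of $n$, $d$ and $p$ can be improved, and in \eqref{eq_main2} the joint dependence on $k$ and $C_P$ is optimal as well. The bounds \eqref{eq_main2} and \eqref{eq_main3} appear to be new even for $k=1$. In that case \eqref{eq_main2} gives the estimate $H(\mu_n)\le cH(\mu)/n$ that Maitre \cite{Mai26} recently asked for in the log-concave setting. Indeed, by the recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26}, the Poincar\'e constants of isotropic log-concave measures are universally bounded. Our proofs do not use this fact.

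The kernels of \cite{Fat21} are obtained by iterating the construction of \cite{CFP19}, at the price of one more derivative of the test function at each step. We iterate the same construction, but we remove each new derivative at once, by integrating by parts in a summand that has not been used yet. The resulting kernels have more variables, and are still tested against a gradient.

We call a function in $L^2(\mu^{\otimes j})$ \emph{degenerate} if its integral with respect to each of its $j$ variables vanishes. We write $\cD_j$ for the space of such functions, and $\cD_j^m$ for its $\R^m$-valued version. Inside an expectation, a function of $j$ variables is evaluated at $(X_1,\dots,X_j)$ unless stated otherwise. The notation $\|\cdot\|_p$ stands for the $L^p$ norm of the Euclidean length.

\begin{defn}[Stein kernels in several variables]
A Stein kernel in $j$ variables for $\mu$, in the direction $\theta$, is a map $R\in\cD_j^d$ such that
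\[
L_{\mu_n}^\theta(f)=\E[R(X_1,\dots,X_j)\cdot\nabla f(U_n)]\qquad\text{for all }n\ge j\text{ and }f\in\cC.
\]
\end{defn}

Conditioning on $U_n$ divides the $L^2$ norm of such a map by at least $\binom nj^{1/2}$, and this is the source of the improved rates.

Section 2 contains the construction of the kernels. In Section 3 we deduce dimension-free inequalities for the Stein discrepancy, the entropy and the Fisher information. Section 4 deals with Wasserstein distances and with optimality.

\section{Properties}

\subsection{Existence}

We first recall the construction of \cite{CFP19}. Assume $(A_1)$, and let $\mathcal G$ be the closure of $\{\nabla f;\,f\in\cC\}$ in $L^2(\mu;\R^d)$. If $g\in L^2(\mu)$ is centered, then $|\int gf\,d\mu|\le\sqrt{C_P}\|g\|_2\|\nabla f\|_2$. Hence there is a unique $Kg\in\mathcal G$ such that
\begin{equation}\label{eq_K}
\int gf\,d\mu=\int Kg\cdot\nabla f\,d\mu\quad\text{for all }f\in\cC,
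\end{equation}
and $K$ is a linear operator of norm at most $\sqrt{C_P}$. Linear test functions give
\begin{equation}\label{eq_Kmean}
\int Kg\,d\mu=\int xg\,d\mu.
\end{equation}
Set $v^\theta:=K(\theta\cdot x)-\theta$. This is the element of $\mathcal G$ for which $L_\mu^\theta(f)=\int v^\theta\cdot\nabla f\,d\mu$. It is centered by \eqref{eq_Kmean}, so that $\|v^\theta\|_2^2=\|K(\theta\cdot x)\|_2^2-|\theta|^2$. The symmetric matrix $A$ defined by $\theta\cdot A\theta=\|v^\theta\|_2^2$ therefore satisfies
\begin{equation}\label{eq_A}
0\le A\le(C_P-1)\Id,\qquad S(\mu)^2=\Tr A\le(C_P-1)d.
\end{equation}

Our existence result takes the form of an expansion to all orders.

\begin{thm}\label{thm_exp}
Assume $(A_k)$. For every $j\ge1$ there are a map $R_j^\theta\in\cD_j^d$ and a multilinear form $M_{j+1}^\theta$ on $(\R^d)^{j+1}$, both linear in $\theta$, such that
\begin{equation}\label{eq_norms}
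\|M_{j+1}^\theta\|_2^2\le\|R_j^\theta\|_2^2\le(8C_P)^{j-1}\,\theta\cdot A\theta
\end{equation}
and such that, for all $1\le N\le n$ and $f\in\cC$,
\begin{equation}\label{eq_exp}
L_{\mu_n}^\theta(f)=\sqrt n\sum_{j=k+1}^N\E[M_j^\theta\,f(U_n)]+\E[R_N^\theta\cdot\nabla f(U_n)].
\end{equation}
In particular, $R_j^\theta$ is a Stein kernel in $j$ variables for every $j\le k$.
\end{thm}

\begin{proof}
Let $\psi(y)=f(y/\sqrt n)$. By exchangeability, and then by conditioning on $X_2,\dots,X_n$,
\begin{equation}\label{eq_start}
L_{\mu_n}^\theta(f)=\sqrt n\,\E[(\theta\cdot X_1)\psi(T_n)-\theta\cdot\nabla\psi(T_n)]=\sqrt n\,\E[v^\theta(X_1)\cdot\nabla\psi(T_n)].
\end{equation}

\emph{Step 1: adding a variable.} Let $E_1\subset L^2(\mu)$ be the space of linear functions, and $E_2$ the orthogonal complement of the affine functions. Then $\cD_j$ is the orthogonal sum of the spaces $E_{w_1}\otimes\dots\otimes E_{w_j}$, where $w\in\{1,2\}^j$. We write $R=\sum_wR_w$ for the corresponding decomposition of $R\in\cD_j^d$, and $\mathbf 1=(1,\dots,1)$.

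Let $j<n$. We condition on all the variables except $X_{j+1}$ and use the definition of $v^\eta$ with $\eta=R(X_1,\dots,X_j)$. This gives
\begin{equation}\label{eq_step}
\E[R\cdot\nabla\psi(T_n)]=\E[(R\cdot X_{j+1})\psi(T_n)]-\E[v^R(X_{j+1})\cdot\nabla\psi(T_n)],
\end{equation}
where $v^R(x_{j+1})=\sum_a(R\cdot e_a)\,v^{e_a}(x_{j+1})$ belongs to $\cD_{j+1}^d$.

For $w\ne\mathbf 1$, let $i(w)$ be the first index $i$ with $w_i=2$. Write $K_i$ for the operator $K$ acting on the $i$-th variable. By \eqref{eq_K} and Fubini's theorem,
\[
\E[(R_w\cdot X_{j+1})\psi(T_n)]=\E[K_{i(w)}(R_w\cdot X_{j+1})\cdot\nabla\psi(T_n)].
\]
By \eqref{eq_Kmean}, $K$ maps $E_2$ to centered vector fields, so $K_{i(w)}(R_w\cdot x_{j+1})$ is again degenerate. We thus define $\Phi R\in\cD_{j+1}^d$ by
\[
\Phi R:=\sum_{w\ne\mathbf 1}K_{i(w)}(R_w\cdot x_{j+1})-\sum_wv^{R_w}(x_{j+1}),
\]
and \eqref{eq_step} becomes
\[
\E[R\cdot\nabla\psi(T_n)]=\E[(R_{\mathbf 1}\cdot X_{j+1})\psi(T_n)]+\E[\Phi R\cdot\nabla\psi(T_n)].
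\]
Set $R_1^\theta=v^\theta$, $R_{j+1}^\theta=\Phi R_j^\theta$ and $M_{j+1}^\theta=(R_j^\theta)_{\mathbf 1}\cdot x_{j+1}$. These are linear in $\theta$, and $M_{j+1}^\theta$ is multilinear in $x_1,\dots,x_{j+1}$. By induction, for $N\le n$ and $\psi\in\cC$,
\begin{equation}\label{eq_full}
\E[v^\theta(X_1)\cdot\nabla\psi(T_n)]=\sum_{j=2}^N\E[M_j^\theta\,\psi(T_n)]+\E[R_N^\theta\cdot\nabla\psi(T_n)].
\end{equation}

\emph{Step 2: norms.} Let $[R]:=\sum_w\|R_w\|_2$. By isotropy, $\|R_w\cdot x_{j+1}\|_2=\|R_w\|_2$, which gives the first inequality in \eqref{eq_norms}. By the bound on $K$ and \eqref{eq_A}, each $R_w$ contributes to $\Phi R$ at most two terms, each of norm at most $\sqrt{C_P}\|R_w\|_2$. Each of these terms has at most two nonzero components in the decomposition of $\cD_{j+1}^d$, because its type is prescribed in all the variables but one. Hence
\[
\|\Phi R\|_2\le2\sqrt{C_P}\,[R],\qquad[\Phi R]\le\sqrt{8C_P}\,[R].
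\]
Since $[R_1^\theta]\le\sqrt2\|v^\theta\|_2$, we get for $j\ge2$
\[
\|R_j^\theta\|_2\le2\sqrt{C_P}\,(8C_P)^{(j-2)/2}\sqrt2\,\|v^\theta\|_2=(8C_P)^{(j-1)/2}\|v^\theta\|_2.
\]
The case $j=1$ is the definition of $A$.

\emph{Step 3: the first terms vanish.} We show by induction that the symmetrization of $M_j^\theta$ is zero for $2\le j\le k$. Apply \eqref{eq_full} with $n=N=j$ and $\psi(y)=(a\cdot y)^j$, where $a\in\R^d$.

Given $X_2,\dots,X_j$, the left-hand side is $L_\mu^\theta(Q)$ for a polynomial $Q$ of degree at most $k$. By $(A_k)$, it equals $L_\gamma^\theta(Q)=0$. On the right-hand side, the terms of index less than $j$ in the sum vanish by the induction hypothesis and exchangeability. The remainder vanishes because $R_j^\theta$ is degenerate, while each monomial of $\nabla\psi(T_j)$ involves at most $j-1$ of the $X_i$. For the same reason, only the monomials involving every $X_i$ contribute to the one term left. We obtain
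\[
0=\E[M_j^\theta\,(a\cdot T_j)^j]=j!\,\E\Big[M_j^\theta\prod_{i=1}^j(a\cdot X_i)\Big]=j!\,M_j^\theta(a,\dots,a).
\]
As $a$ is arbitrary, the claim follows by polarization. By exchangeability, the terms with $j\le k$ in the sum in \eqref{eq_full} are then zero for every $n$ and $\psi$. Together with \eqref{eq_start}, this proves \eqref{eq_exp}.
\end{proof}

\subsection{Conditioning on the sum}

The next lemma is a form of Hoeffding's decomposition \cite{Hoe48}. Projection arguments of this type are classical in the entropic CLT, see \cite{JB04,MB07}.

\begin{lem}\label{lem_proj}
Let $F\in L^2(\mu_n;\R^m)$. There are numbers $\beta_1,\dots,\beta_n\ge0$ with $\sum_j\beta_j^2\le\|F(U_n)\|_2^2$ such that, for all $j\le n$ and $Q\in\cD_j^m$,
\[
|\E[Q\cdot F(U_n)]|\le\binom nj^{-1/2}\|Q\|_2\,\beta_j.
\]
In particular, $\|\E[Q\,|\,U_n]\|_2^2\le\binom nj^{-1}\|Q\|_2^2$.
\end{lem}

\begin{proof}
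For nonempty $B\subset\{1,\dots,n\}$, let $F_B$ be the orthogonal projection of $F(U_n)$ onto the degenerate functions of $(X_i)_{i\in B}$. These spaces are mutually orthogonal, and by symmetry $\|F_B\|_2$ depends only on $|B|$. It suffices to take $\beta_j^2=\sum_{|B|=j}\|F_B\|_2^2$.
\end{proof}

\section{Functional inequalities}

We begin with the Stein discrepancy, using the convention $\binom nj=0$ for $j>n$. For $k=1$ we recover the known bound $S(\mu_n)^2\le S(\mu)^2/n$ \cite{LNP15,CFP19}.

\begin{thm}[Stein discrepancy]\label{thm_stein}
Under $(A_k)$, for all $n\ge1$,
\[
S(\mu_n)^2\le\bigg(\sum_{j=1}^k\frac{\binom nj}{(8C_P)^{j-1}}\bigg)^{-1}S(\mu)^2.
\]
\end{thm}

\begin{proof}
Let $f\in\cC$ with $\int|\nabla f|^2d\mu_n\le1$, and apply Lemma \ref{lem_proj} to $F=\nabla f$. For $j\le\min(k,n)$, Theorem \ref{thm_exp} gives
\[
\frac{\binom nj}{(8C_P)^{j-1}}\,L_{\mu_n}^\theta(f)^2\le(\theta\cdot A\theta)\,\beta_j^2.
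\]
We sum over $j$ and conclude with \eqref{eq_dual} and \eqref{eq_A}.
\end{proof}

The entropy and the Fisher information obey a similar inequality.

\begin{thm}[Entropy and Fisher information]\label{thm_fisher}
Let $D$ be either $H$ or $I$. Under $(A_k)$, for all $n\ge1$,
\[
D(\mu_n)\le\bigg(1+\sum_{j=1}^k\frac{\binom{n-1}{j}}{(j+1)(2C_P-1)(8C_P)^{j-1}}\bigg)^{-1}D(\mu).
\]
\end{thm}

For $k=1$ this reads
\begin{equation}\label{eq_jb}
D(\mu_n)\le\frac{4C_P-2}{4C_P-3+n}\,D(\mu),\qquad\text{and so}\qquad D(\mu)-D(\mu_2)\ge\frac{D(\mu)}{4C_P-1}
\end{equation}
when $D(\mu)$ is finite. In dimension one, inequalities of this form are due to Ball, Barthe and Naor \cite{BBN03}, to these authors with Artstein \cite{ABBN04}, and to Johnson and Barron \cite{JB04}. Ball and Nguyen \cite{BN12} proved the entropy jump for $n=2$ in any dimension when $\mu$ is log-concave.

Under a Poincar\'e inequality alone, the entropy bound of \cite{CFP19} has an extra factor $\log n$, and Deng, Wang and Xu \cite{DWX26} obtained $H(\mu_n)\le2dC_PH(\mu)/n$. For log-concave measures, Maitre \cite{Mai26} proved that $H(\mu_n)\le\frac cn\min(1+\log^2(ed)H(\mu),\,d)$. In \eqref{eq_jb} there is no dimensional factor and no convexity assumption.

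We need some standard facts on the Ornstein--Uhlenbeck flow, see \cite{BGL14}. Let $Z\sim\nu$ and $G\sim\gamma$ be independent. For $t>0$, set
\[
\sigma=\sqrt{1-e^{-2t}},\qquad Y=e^{-t}Z+\sigma G,
\]
and let $\nu^t$ be the law of $Y$. Then
\begin{equation}\label{eq_bruijn}
H(\nu)=\int_0^\infty I(\nu^t)\,dt,\qquad I(\nu^t)\le I(\nu)\le\liminf_{u\to0}I(\nu^u).
\end{equation}
The flow commutes with normalized sums, that is $(\mu^t)_n=(\mu_n)^t$. If $\mu$ satisfies $(A_k)$, so does $\mu^t$, with Poincar\'e constant at most $1+e^{-2t}(C_P-1)\le C_P$.

Let $q$ be the Lebesgue density of $\nu^t$, and let $\rho=-\nabla\log q$. The \emph{score} of $\nu^t$ is $s(y)=y-\rho(y)=\nabla\log(d\nu^t/d\gamma)(y)$. We have
\begin{equation}\label{eq_rho}
\rho(y)=\sigma^{-1}\E[G\,|\,Y=y],\qquad\nabla\rho(y)=\sigma^{-2}\big(\Id-\Cov(G\,|\,Y=y)\big).
\end{equation}
The law of $Z$ given $Y=y$ is $\nu$ reweighted by a decreasing function of $|y-e^{-t}z|$. Hence $\E[|G|^2\,|\,Y=y]\le\sigma^{-2}\E|y-e^{-t}Z|^2$, and the components of $\rho$ and $s$ belong to $\cC$. Integration by parts gives, for $f\in\cC$,
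\begin{equation}\label{eq_ibp}
\int\nabla f\,d\nu^t=\int\rho f\,d\nu^t,\qquad L_{\nu^t}^\theta(f)=\int(\theta\cdot s)f\,d\nu^t.
\end{equation}

The proof of Theorem \ref{thm_fisher} rests on the following representation. Its case $N=1$ is close to a formula of Nourdin, Peccati and Swan \cite{NPS14}. What removes the dimension is the symmetry of the gradient of the score: it lets us integrate by parts in the index $\theta$, where the operator bound \eqref{eq_A} is available.

\begin{lem}\label{lem_fisher}
Assume that $\mu$ satisfies $(A_k)$ and is of the form $\nu^t$ with $t>0$. Let $s$ and $s_n$ be the scores of $\mu$ and $\mu_n$, and let $M_j=(M_j^{e_a})_{a\le d}\in\cD_j^d$. Then
\begin{equation}\label{eq_f0}
I(\mu_n)=\sqrt n\,\E[s(X_1)\cdot s_n(U_n)].
\end{equation}
Moreover, for $1\le N<n$ there is $Q_{N+1}\in\cD_{N+1}^d$ with $\|Q_{N+1}\|_2^2\le(8C_P)^{N-1}(2C_P-1)I(\mu)$ and
\begin{equation}\label{eq_f1}
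I(\mu_n)=\sqrt n\sum_{j=k+1}^N\E[M_j\cdot s_n(U_n)]+\sqrt n\,\E[Q_{N+1}\cdot s_n(U_n)].
\end{equation}
\end{lem}

\begin{proof}
Write $s_n=\nabla u$. By \eqref{eq_ibp}, $I(\mu_n)=\sum_aL_{\mu_n}^{e_a}(\partial_au)$. The first equality in \eqref{eq_start}, with \eqref{eq_ibp} applied to $X_1$, then gives \eqref{eq_f0}.

If we use \eqref{eq_exp} instead, we get the sum over $j$ in \eqref{eq_f1}, plus the remainder
\[
\sum_{a,b}\E[(R_N^{e_a})_b\,\partial_b\partial_au(U_n)]=\sqrt n\sum_{a,b}\E[(R_N^{e_a})_b\,\rho_a(X_{N+1})\,\partial_bu(U_n)].
\]
Here $\rho=x-s$, and we have integrated by parts in the $a$-th coordinate of $X_{N+1}$. So \eqref{eq_f1} holds with
\[
Q_{N+1}=R_N^{\rho(x_{N+1})}(x_1,\dots,x_N),
\]
which is degenerate since $\rho$ is centered. By \eqref{eq_norms}, $\|Q_{N+1}\|_2^2\le(8C_P)^{N-1}\int\rho\cdot A\rho\,d\mu$.

By \eqref{eq_ibp} and $(A_1)$, the components of $s$ are orthogonal to affine functions. Therefore
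\[
\int\rho\cdot A\rho\,d\mu=\Tr A+\int s\cdot As\,d\mu\le\Tr A+(C_P-1)I(\mu).
\]
Finally, \eqref{eq_ibp} shows that $v^\theta=K(\theta\cdot s)$, and hence $\Tr A\le C_PI(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fisher}]
Suppose first that $\mu$ is as in Lemma \ref{lem_fisher}. Apply Lemma \ref{lem_proj} to $F=s_n$, so that $\sum\beta_j^2\le I(\mu_n)$. From \eqref{eq_f0} we get $I(\mu_n)^2\le I(\mu)\beta_1^2$. From \eqref{eq_f1} with $N=j\le\min(k,n-1)$ we get
\[
\frac{\frac1n\binom n{j+1}}{(2C_P-1)(8C_P)^{j-1}}\,I(\mu_n)^2\le I(\mu)\,\beta_{j+1}^2.
\]
Since $\frac1n\binom n{j+1}=\frac1{j+1}\binom{n-1}j$, the sum of these inequalities is the claim for $I$.

For general $\mu$, we apply this to $\mu^t$. By \eqref{eq_bruijn}, letting $t\to0$ gives the claim for $I$, and integrating in $t$ gives the claim for $H$.
\end{proof}

For $n\ge k+1$, we have
\begin{equation}\label{eq_binom}
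n\binom n{k+1}^{-1}\le\frac{(k+1)^{k+1}}{n^k}\le4\Big(\frac{2k}n\Big)^k.
\end{equation}
Keeping only the term $j=k$ in Theorem \ref{thm_fisher} thus yields \eqref{eq_main2}. For $n\le k$, \eqref{eq_main2} follows from $D(\mu_n)\le D(\mu)$.

When $D(\mu)$ is much larger than $d$, the full expansion shows that its influence fades exponentially fast.

\begin{prop}\label{prop_forget}
Let $D$ be either $H$ or $I$. Under $(A_k)$, for all $n\ge1$,
\[
D(\mu_n)\le\Big(\frac{16kC_P}n\Big)^kd+2^{2-n/(17C_P)}D(\mu).
\]
\end{prop}

\begin{proof}
Since $D(\mu_n)\le D(\mu)$, we may assume $n\ge34C_P$. Let $N=\lfloor n/(17C_P)\rfloor-1$ and $b_j=(8C_P)^j/\binom nj$. For $j\le N$ we have $b_{j+1}/b_j=8C_P(j+1)/(n-j)\le1/2$.

Let $\mu$ be as in Lemma \ref{lem_fisher}. We have $\|M_j\|_2^2\le(8C_P)^{j-2}S(\mu)^2$ by \eqref{eq_norms}. So \eqref{eq_f1}, Lemma \ref{lem_proj} and the Cauchy--Schwarz inequality give
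\begin{align*}
I(\mu_n)&\le\frac n{(8C_P)^2}\Big(S(\mu)^2\sum_{j=k+1}^Nb_j+2C_PI(\mu)\,b_{N+1}\Big)\\
&\le\Big(\frac{16kC_P}n\Big)^k\frac{S(\mu)^2}{C_P}+2^{-N-2}I(\mu).
\end{align*}
In the second line we bounded the sum, when it is not empty, by $2b_{k+1}$ and used \eqref{eq_binom}. We also used $b_{N+1}\le2^{-N}b_1$. Now apply this to $\mu^t$, for which $S(\mu^t)^2\le e^{-2t}C_Pd$ by \eqref{eq_A}, and conclude with \eqref{eq_bruijn} as before.
\end{proof}

\section{Rates of convergence in the classical CLT}

In a fixed dimension, it is well understood that matching moments speeds up the convergence. Bobkov, Chistyakov and G\"otze \cite{BCG13,BCG14} obtained asymptotic expansions of the entropy and of the Fisher information. Under Cram\'er's condition, faster rates in Wasserstein distance were proved by Bobkov \cite{Bob18} on the line, and by Davie and Zhang in $\R^d$; see \cite{Zha19} and the survey in \cite{CMU26}. These results do not track the dimension.

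In high dimension, the optimal order of $W_2$ under a fourth moment assumption is typically $d/\sqrt n$ \cite{FSWW26}. For lattice distributions, no moment condition can improve on $n^{-1/2}$ \cite{Zha18}, so some regularity assumption is needed. For $p>2$, Fang and Koike \cite{FK24} reached the order $\sqrt{d/n}$ in $W_p$ for log-concave measures. Under a Poincar\'e inequality alone, Bonis \cite{Bon24} obtained it up to an error that is $o(n^{-1/2})$ for fixed $\mu$ and $d$.

\subsection{Wasserstein distances}

We use the following inequality \cite{OV00,LNP15}, valid for $2\le p<\infty$. If $s^t$ is the score of $\nu^t$, then
\begin{equation}\label{eq_ov}
W_p(\nu,\gamma)\le\int_0^\infty\|s^t\|_{L^p(\nu^t)}\,dt.
\end{equation}
Let $P_tf(x)=\E f(e^{-t}x+\sigma G)$. Integrating by parts in $G$ and using \eqref{eq_ibp}, we find for $f\in\cC$
\begin{equation}\label{eq_comm}
\E[(\theta\cdot s^t(Y))f(Y)]=e^{-t}L_\nu^\theta(P_tf),\qquad\nabla P_tf(x)=\frac{e^{-t}}\sigma\E[Gf(e^{-t}x+\sigma G)].
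\end{equation}
It follows that $\|s^t\|_{L^2(\nu^t)}\le e^{-2t}\sigma^{-1}S(\nu)$. Then \eqref{eq_ov} gives $W_2(\nu,\gamma)\le S(\nu)$, an inequality of Ledoux, Nourdin and Peccati \cite{LNP15}. Combining it with Theorem \ref{thm_stein} and \eqref{eq_A}, we obtain the next statement.

\begin{cor}
Under $(A_k)$, for all $n\ge k$,
\[
W_2(\mu_n,\gamma)^2\le S(\mu_n)^2\le\binom nk^{-1}(8C_P)^{k-1}(C_P-1)d.
\]
Under $(A_2)$, for all $n\ge1$,
\[
W_2(\mu_n,\gamma)\le\frac{4\sqrt{C_P(C_P-1)d}}n.
\]
\end{cor}

The second bound uses both terms of the sum in Theorem \ref{thm_stein}, and removes the logarithm from the estimate of \cite{Fat21}. The first one implies \eqref{eq_main1} for $n\ge k$, since $\binom nk\ge(n/k)^k$. For $n<k$, \eqref{eq_main1} follows from $S(\mu_n)\le S(\mu)$.

For $p>2$ the same argument is not available, since our kernels are only known to lie in $L^2$. Instead, we push the expansion \eqref{eq_exp} to a high order. The multilinear terms have moments of all orders, and the remainder becomes so small that Chebyshev's inequality is enough to handle it.

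\begin{lem}\label{lem_mom}
There is a universal constant $c_0\ge1$ with the following property. Assume $(A_1)$, let $q\ge2$, and let $Z_1,\dots,Z_j$ be independent copies of $T_m/m$. Then every multilinear form $M$ on $(\R^d)^j$ satisfies
\[
\|M(Z_1,\dots,Z_j)\|_q\le b^j\,\|M\|_{L^2(\mu^{\otimes j})},\qquad b=c_0\Big(\sqrt{\frac qm}+\frac{q\sqrt{C_P}}m\Big).
\]
\end{lem}

\begin{proof}
Let $\xi=\theta\cdot X_1$ with $|\theta|=1$, and let $l\ge2$. We have $(\E\xi^l)^2\le\E\xi^{2l-2}$ by the Cauchy--Schwarz inequality, so the Poincar\'e inequality gives $\E\xi^{2l}\le2C_Pl^2\,\E\xi^{2l-2}$. Hence, for all $l\ge1$,
\[
\E\xi^{2l}\le(2C_P)^{l-1}(l!)^2\le\tfrac12(2l)!\,C_P^{l-1}.
\]
Another application of the Cauchy--Schwarz inequality gives $\E|\xi|^i\le i!\,C_P^{(i-2)/2}$ for all $i\ge2$. Bernstein's inequality \cite[Theorem 2.10]{BLM13} then yields $\PP(|\theta\cdot T_m|\ge2\sqrt{mx}+\sqrt{C_P}\,x)\le2e^{-x}$ for $x>0$. Integrating this tail, we get $\|\theta\cdot Z_1\|_q\le b$ for a suitable $c_0$.

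By Minkowski's inequality in $L^{q/2}$, it follows that $\|BZ_1\|_q\le b\|B\|_{\HS}$ for every rectangular matrix $B$. We apply this to one variable at a time, and obtain $\|M(Z_1,\dots,Z_j)\|_q\le b^j\|M\|_{\HS}$. By isotropy, $\|M\|_{\HS}=\|M\|_{L^2(\mu^{\otimes j})}$.
\end{proof}

\begin{lem}\label{lem_tail}
Assume $(A_k)$. Let $t>0$ and $|\theta|=1$. Let $s^t$ be the score of $(\mu_n)^t$, and set $Y=e^{-t}U_n+\sigma G$ and $\zeta=\sigma e^t\,\theta\cdot s^t(Y)$. There is a universal constant $c_2$ such that, for every integer $r\ge k+1$,
\[
\PP\bigg(|\zeta|>\sqrt r\,\Big(\frac{c_2C_Pr}n\Big)^{k/2}\bigg)\le e^{-r}.
\]
\end{lem}

\begin{proof}
Set $\delta=C_Pr/n$ and $c_1=8(6ec_0)^2$.

Suppose first that $c_1\delta>1/4$. By \eqref{eq_rho}, $\zeta=\E[\sigma\,\theta\cdot U_n-e^{-t}\theta\cdot G\,|\,Y]$. Lemma \ref{lem_mom} with $j=1$ and $m=n$ gives
\[
\|\zeta\|_r\le(c_0+1)\sqrt r\,(1+\sqrt\delta)\le2(c_0+1)\sqrt r\,(4c_1\delta)^{k/2}.
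\]
Since $\PP(|\zeta|>e\|\zeta\|_r)\le e^{-r}$, the claim holds for $c_2$ large enough.

Suppose now that $c_1\delta\le1/4$, so that $r\le n$. We insert \eqref{eq_exp}, with $N=r$, in \eqref{eq_comm}. With $\bar R=\E[R_r^\theta\,|\,U_n]$, this gives
\begin{equation}\label{eq_zeta}
\zeta=\sigma\sqrt n\sum_{j=k+1}^r\E[M_j^\theta\,|\,Y]+e^{-t}\,\E[\bar R\cdot G\,|\,Y].
\end{equation}
As $G$ is independent of $\bar R$, Lemma \ref{lem_proj} and \eqref{eq_norms} show that
\[
\|\bar R\cdot G\|_2^2=\|\bar R\|_2^2\le\binom nr^{-1}(8C_P)^r\le(8\delta)^r.
\]
By Chebyshev's inequality, the last term of \eqref{eq_zeta} is at most $e^r(8\delta)^{r/2}\le(c_1\delta)^{r/2}$ in absolute value, outside an event of probability at most $e^{-2r}$.

Next, fix $k+1\le j\le r$, and let $m=\lfloor n/j\rfloor$ and $q=2r/j\ge2$. Let $Z_1,\dots,Z_j$ be the averages of $X_1,\dots,X_n$ over $j$ disjoint blocks of size $m$. By multilinearity and exchangeability,
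\[
\E[M_j^\theta\,|\,Y]=\E[M_j^\theta(Z_1,\dots,Z_j)\,|\,Y].
\]
Since $q/m\le4r/n$ and $\delta\le1$, the constant of Lemma \ref{lem_mom} satisfies $b\le6c_0\sqrt{r/n}$. Also $\|M_j^\theta\|_2^2\le(8C_P)^{j-1}$. By Markov's inequality in $L^q$, outside an event of probability at most $e^{-jq}=e^{-2r}$,
\[
\sqrt n\,|\E[M_j^\theta\,|\,Y]|\le\sqrt n\,(6ec_0)^j\Big(\frac rn\Big)^{j/2}(8C_P)^{(j-1)/2}\le\sqrt{c_1r}\,(c_1\delta)^{(j-1)/2}.
\]
We add up these bounds. Outside an event of probability at most $re^{-2r}\le e^{-r}$, we get $|\zeta|\le(2\sqrt{c_1}+1)\sqrt r\,(c_1\delta)^{k/2}$. Since $k\ge1$, the prefactor can be absorbed in $c_2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq_main3}]
Let $\mathcal E$ be a standard exponential variable. By Lemma \ref{lem_tail}, $|\zeta|$ is stochastically dominated by $(c_2C_P/n)^{k/2}(\mathcal E+k+2)^{(k+1)/2}$. Since $\|\mathcal E\|_q\le q$ for $q\ge1$, we have $\|\mathcal E+k+2\|_{p(k+1)/2}\le3kp$. Using $3k\le3^k$, we deduce that
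\[
\|\zeta\|_p\le\Big(\frac{c_2C_P}n\Big)^{k/2}(3kp)^{(k+1)/2}\le\sqrt p\,\Big(\frac{9c_2kpC_P}n\Big)^{k/2}.
\]
By Minkowski's inequality in $L^{p/2}$,
\[
\|s^t(Y)\|_p\le\Big(\sum_a\|e_a\cdot s^t(Y)\|_p^2\Big)^{1/2}\le\frac{e^{-t}}\sigma\sqrt{pd}\,\Big(\frac{9c_2kpC_P}n\Big)^{k/2}.
\]
We conclude with \eqref{eq_ov} and $\int_0^\infty e^{-t}\sigma^{-1}dt=\pi/2$. The proof of Theorem \ref{thm_main} is complete.
\end{proof}

\subsection{Optimality}

We first check the exponents of $n$, $d$ and $p$. Take $\mu=(1+\phi)\gamma$ on $\R$. Here $|\phi|\le1/2$, and $\phi$ is orthogonal in $L^2(\gamma)$ to the polynomials of degree at most $k+1$, while $\kappa:=\int x^{k+2}\phi\,d\gamma\ne0$. By comparison with $\gamma$, $(A_k)$ holds with $C_P=3$. If $m\ge k+2$ has the same parity as $k$, the expression of moments in terms of cumulants gives
\[
\E U_n^m-\E G^m=\binom m{k+2}\kappa\,\E[G^{m-k-2}]\,n^{-k/2}+O(n^{-(k+1)/2}).
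\]
For any coupling of $U_n$ and $G$, we have $U_n^m-G^m=(U_n-G)\sum_{i<m}U_n^iG^{m-1-i}$. The Cauchy--Schwarz inequality with $m=k+2$ shows that $\liminf n^{k/2}W_2(\mu_n,\gamma)>0$. H\"older's inequality shows that
\[
\liminf_{n\to\infty}n^{k/2}W_m(\mu_n,\gamma)\ge|\kappa|\binom m{k+2}\frac{\E G^{m-k-2}}{m\|G\|_m^{m-1}}\ge c_k|\kappa|\,m^{(k+1)/2}
\]
for some $c_k>0$. So the power of $p$ in \eqref{eq_main3} is sharp.

The product $\mu^{\otimes d}$ also satisfies $(A_k)$ with $C_P=3$, and $W_2^2$ is additive over the coordinates. Moreover $W_2^2\le2H\le I$, by the Talagrand and logarithmic Sobolev inequalities. Hence $W_2^2$, $S^2$, $H$ and $I$ are all at least of order $d/n^k$ along this example, as $n\to\infty$.

The dependence on $k$ and $C_P$ is tested on measures that are nearly atomic.

\begin{prop}\label{prop_opt}
Let $C\ge8$ and $k,n\ge1$, and let $D$ be either $H$ or $I$. Suppose that $D(\mu_n)\le\alpha D(\mu)$ for all measures $\mu$ on $\R$ that satisfy $(A_k)$ with $C_P=C$. Then $\alpha\ge e^{-8n/C}$.
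\end{prop}

Taking $n=\lceil kC\rceil$, we see that \eqref{eq_main2} fails if $16$ is replaced by a number smaller than $e^{-9}$, for every $k\ge1$ and $C_P\ge8$. The exponential term in Proposition \ref{prop_forget} also has the right form.

\begin{proof}
The class of measures is stable under the Ornstein--Uhlenbeck flow. By \eqref{eq_bruijn}, it is therefore enough to treat $D=H$.

Let $\varepsilon=2/C$, and choose $L$ with $\gamma([-L,L])\ge1-\varepsilon$. Cut $[0,L]$ into finitely many intervals $[x,x']$ such that $\gamma((x,\infty))\le2\gamma((x',\infty))$. On each of them, replace $\gamma$ by a Gaussian quadrature rule, that is, a positive measure with finite support inside the interval and the same moments up to order $k+1$. Do the same symmetrically on $[-L,0]$, call $\nu$ the resulting measure, and set $\mu=\varepsilon\gamma+(1-\varepsilon)\nu$.

Then $\mu$ has the required moments, and $\mu((y,\infty))\le2\gamma((y,\infty))$ for all $y\ge0$. For $f\in C^1$, the function $F(x)=\int_0^x|f'|$ is nondecreasing, so
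\[
\int_0^\infty(f-f(0))^2d\mu\le\int_0^\infty F^2d\mu\le2\int_0^\infty F^2d\gamma\le2\int_0^\infty(f')^2d\gamma.
\]
The last step is the Gaussian Poincar\'e inequality for the odd extension of $F|_{\R_+}$. Adding the same bound on $\R_-$ and using $\gamma\le\mu/\varepsilon$, we see that $\mu$ satisfies $(A_k)$ with $C_P=C$.

The measure $\mu$ gives mass at least $(1-\varepsilon)^2\ge e^{-8/C}$ to a finite set. So $\mu_n$ gives mass at least $e^{-8n/C}$ to a finite set $E$. Fix $\lambda>0$, and let $E_t$ be the $\lambda\sigma$-neighborhood of $e^{-t}E$. Then $\gamma(E_t)\le\lambda\sigma|E|$ and $(\mu_n)^t(E_t)\ge e^{-8n/C}\gamma([-\lambda,\lambda])$. For small $t$, the data processing inequality gives
\[
H((\mu_n)^t)\ge e^{-8n/C}\gamma([-\lambda,\lambda])\log\frac1{\lambda\sigma|E|}-\log2.
\]
On the other hand, $H(\mu^t)\le\log(1/\sigma)$ by convexity of the entropy. We apply the assumption to $\mu^t$, then let $t\to0$ and finally $\lambda\to\infty$.
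\end{proof}

\begin{rmq}
The examples above show that the factors $\sqrt d$ and $p^{(k+1)/2}$ in \eqref{eq_main3} are each necessary. We have not been able to decide whether their product can be replaced by their sum.
\end{rmq}

\end{document}
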